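\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pf}{\partial_\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Arbitrarily twisted waveguides]{The resonance near the first threshold in arbitrarily twisted waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruneau, Miranda and Popoff proved that a slight twisting of a straight Dirichlet waveguide produces exactly one resonance near the bottom of the spectrum. We study twistings of arbitrary amplitude. If the twisting is carried by an interval of length $\ell$, we give an explicit region, depending only on $\ell$ and on the first spectral gap of the cross section, which contains at most one resonance. This resonance is a simple antibound state. Its existence and its position are controlled, through explicit two-sided bounds, by the least energy of a field of unit vectors along the tube. For every cross section, the region and the numerical constants are optimal as $\ell\to\infty$. Exponentially decaying twistings are covered as well.
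\end{abstract}

\section{Introduction}

Take a bounded connected open set $\omega\subset\R^2$, with no regularity assumption, and form the straight waveguide $\Omega:=\omega\times\R$, with coordinates $(x_1,x_2,x)$. Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\omega$, let $(\psi_q)$ be a real orthonormal basis of eigenfunctions, and put
$$\gamma:=(\lambda_2-\lambda_1)^{1/2},\qquad \pf:=x_1\partial_2-x_2\partial_1 .$$
The Dirichlet Laplacian in $\Omega$ has spectrum $[\lambda_1,\infty)$, with thresholds at the $\lambda_q$. We always assume $\pf\psi_1\ne0$, which expresses that $\omega$ is not rotationally invariant.

A local twisting of $\Omega$ is repulsive: it leaves the spectrum unchanged and gives rise to a Hardy inequality (see \cite{EKK} and the review \cite{Kr}). It can turn embedded eigenvalues into resonances \cite{KS}, and it also acts on the threshold itself. Indeed, Bruneau, Miranda and Popoff \cite{BMP} proved that an exponentially decaying twisting of rate $\delta\varepsilon(x)$ creates, for small $\delta$, exactly one resonance near $\lambda_1$. In the variable $k=\sqrt{z-\lambda_1}$ it is purely imaginary (an antibound state), and
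\begin{equation}\label{E:BMP}
k(\delta)=-i\mu\delta^2+O(\delta^3),\qquad\mu>0 .
\end{equation}
The analysis was extended to small twistings and bendings of periodically twisted tubes in \cite{BMPP}, and to general small localized perturbations of cylinders in \cite{BZZ}. All these results are perturbative. Without smallness, the continuation of the resolvent is classical for waveguides with exactly cylindrical ends, and resonance-free regions are known for star-shaped ones (see \cite{CD} and its references). We know of no result that counts or locates the resonances near $\lambda_1$ for a twisting of arbitrary size. In one dimension, related questions are the pole-free strips for nonnegative potentials of Hitrik \cite{Hi} and the optimization of resonances in \cite{HS}.

In this article the section at height $x$ is rotated by an angle $\theta(x)$, where $\varepsilon:=\theta'$ is a non-zero real function satisfying only
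\begin{equation}\label{E:hyp}
\varepsilon\in L^\infty(\R),\qquad \varepsilon(x)=O(e^{-\alpha|x|})\quad\text{for some }\alpha>0 .
\end{equation}
Set $D:=\partial_x-\varepsilon\pf$. The Dirichlet Laplacian in the twisted tube is unitarily equivalent to the operator $H=-\Delta_\omega-D^2$, with form domain $H^1_0(\Omega)$. We regard functions on $\Omega$ as functions of $x$ with values in $L^2(\omega)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\omega)$. The form of $H-\lambda_1$ is then $\int e[u]\,dx$, where
$$e[u]:=h[u]+\|Du\|^2,\qquad h[u]:=\|\nabla_\omega u\|^2-\lambda_1\|u\|^2\ge0 .$$
A \emph{unit field} is a real function $g$, locally in the form domain, with $\|g(x)\|=1$ for all $x$. The amplitude of the twisting will be replaced by
\begin{equation}\label{E:A}
\cA=\cA(\varepsilon):=\frac12\inf\Big\{\int_\R e[g]\,dx:\ g\text{ a unit field}\Big\}\le\frac12\|\pf\psi_1\|^2\int_\R\varepsilon^2dx .
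\end{equation}

Let $c_0=1.278\ldots$ be the root of $c_0=1+e^{-c_0}$. Suppose that $\varepsilon$ is supported in an interval of length $\ell$, and put $L=\ell+\pi/\gamma$. We prove in Theorem \ref{T:main} that, \emph{whatever the size of $\varepsilon$}, there is at most one resonance in the disc $|k|<c_0/L$, and even in a larger explicit region. It is simple, and $k=-i\kappa$ with $\kappa>0$ and
\begin{equation}\label{E:intro}
\frac{2\kappa}{1+e^{\kappa L}}\le\cA\le\kappa .
\end{equation}
It is present if $\cA L<2(c_0-1)=0.556\ldots$, and absent if $\cA L\ge c_0$. The theorem has a version for all $\varepsilon$ satisfying \eqref{E:hyp}.

In Section \ref{S:weak} we show that when $\cA$ is small, uniqueness extends to arbitrary compact subsets of the domain of continuation. This contains the main theorem of \cite{BMP}, together with \eqref{E:BMP}. In Section \ref{S:opt} we show that the region, both inequalities in \eqref{E:intro}, and both thresholds for $\cA L$ are optimal as $\ell\to\infty$.

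The tools are classical: Dirichlet-to-Neumann maps, the ground state substitution, monotonicity as in the theory of overdamped pencils \cite{Du}, and a Riccati equation, used for antibound states in \cite{Hi,BZ}. The main point is that a ground state substitution with the complex function $\cosh\kappa x$ gives a problem whose imaginary part has a sign, for every twisting.

\begin{remark}
Our optimality statements concern $\ell\to\infty$ with $\omega$ fixed. We do not claim that the additive term $\pi/\gamma$ in $L$ is the best possible, and we do not treat the upper thresholds.
\end{remark}

\section{Preliminary decomposition of the resolvent}\label{S:prelim}

For $\phi\in L^2(\omega)$ write $\phi_q=\langle\phi,\psi_q\rangle$ and $\phi^\perp=\phi-\phi_1\psi_1$, and set $\gamma_q=(\lambda_q-\lambda_1)^{1/2}$. Forms are linear in their first argument, and $B[u]$ means $B(u,u)$. Since $\pf$ is antisymmetric on $H^1_0(\omega)$, we have $\langle\pf\psi_1,\psi_1\rangle=0$ and, for scalar $f$,
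\begin{equation}\label{E:rules}
D(fu)=f'u+fDu,\qquad \langle u,v\rangle'=\langle Du,v\rangle+\langle u,Dv\rangle .
\end{equation}
For an interval $J$ let $V(J):=H^1(J;L^2(\omega))\cap L^2(J;H^1_0(\omega))$. Its trace space $X$ has the norm $\|\phi\|_X^2=|\phi_1|^2+\sum_{q\ge2}\gamma_q|\phi_q|^2$.

We use the variable $\kappa=ik=a+ib$. Thus $R(\kappa):=(H-\lambda_1+\kappa^2)^{-1}$ is first defined for $a<0$, and it will be continued to
$$\Sigma:=\{a<\alpha\}\setminus\{ib:\ |b|\ge\gamma\}.$$
On $\Sigma$ put $\sigma_1=-\kappa$ and $\sigma_q=(\gamma_q^2+\kappa^2)^{1/2}$ for $q\ge2$ (principal branch). Below, $K\subset\Sigma$ is compact, and is the closure of a connected open set which contains $0$ and is symmetric about $\R$. Every compact subset of $\Sigma$ lies in such a $K$.

We begin with one end of the tube. For $a<0$, let $R_+(\kappa)$ be the resolvent on $\omega\times\R_+$ with a Dirichlet condition at $x=0$. Let $u=P(\kappa)\phi\in V(\R_+)$ solve the homogeneous equation with $u(0)=\phi\in X$. The Dirichlet-to-Neumann form $\Lambda(\kappa)$ on $X$ is defined by
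\begin{equation}\label{E:DN}
\int_0^\infty\big(e(u,v)+\kappa^2\langle u,v\rangle\big)dx=\Lambda(\kappa)(\phi,v(0))
\end{equation}
for all $v\in V(\R_+)$ of bounded support. We also set
$$N(\kappa):=\Lambda(\kappa)+\kappa\langle\cdot,\cdot\rangle .$$
A superscript $0$ refers to the case $\varepsilon=0$, so that $P^0\phi=\sum_q\phi_qe^{-\sigma_qx}\psi_q$ and $\Lambda^0[\phi]=\sum_q\sigma_q|\phi_q|^2$. Let $Y$ be the Hilbert space of those $u$ with $e^{-\alpha x}u_1\in H^1(\R_+)$ and $u^\perp\in V(\R_+)$.

\begin{lemma}\label{L:end}
There are $\eta_0,C>0$, depending only on $K,\omega,\alpha$, with the following property. If $|\varepsilon(x)|\le\eta e^{-\alpha x}$ on $\R_+$ and $\eta\le\eta_0$, then $R_+:Y^*\to Y$, $P:X\to Y$ and $\Lambda$ extend holomorphically to a neighborhood of $K$, and on $K$:
\begin{enumerate}
\item[i)] $\Lambda-\Lambda^0$ has norm at most $C\eta$ on $X$, and $|N(\kappa)[\psi_1]|\le C\eta^2$.
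\item[ii)] If $\kappa\ge0$ and $F=\|P(\kappa)\phi\|^2$, then $\kappa F-F'/2\ge0$ on $\R_+$. Moreover $N(\kappa)[\phi]\ge0$.
\item[iii)] $N(0)[g(0)]\le\int_0^\infty e[g]\,dx$ for every unit field $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the first mode, $R^0_+$ has the kernel $\kappa^{-1}e^{\kappa\max(x,y)}\sinh(\kappa\min(x,y))$. On the other modes it is the resolvent at $-\kappa^2$ of a self-adjoint operator with spectrum $[\gamma^2,\infty)$. Hence $R_+^0:Y^*\to Y$ and $P^0:X\to Y$ are holomorphic on $\Sigma$. The perturbation is the form
$$W(u,v)=\int_0^\infty\big(-\varepsilon\langle\pf u,v'\rangle-\varepsilon\langle u',\pf v\rangle+\varepsilon^2\langle\pf u,\pf v\rangle\big)dx .$$
If $u$ and $v$ both belong to the first mode, only the last term survives. Therefore $W$ has norm $O(\eta)$ on $Y$, and norm $O(\eta^2)$ on the first mode. For $a<0$ we have
$$R_+=(1+R_+^0W)^{-1}R_+^0,\qquad P=(1+R^0_+W)^{-1}P^0,$$
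$$\Lambda(\phi,\chi)=\Lambda^0(\phi,\chi)+W\big(P(\kappa)\phi,P^0(\bar\kappa)\chi\big).$$
The Neumann series gives the extension and i). By continuation, \eqref{E:DN} holds on $K$.

For ii), let $u=P(\kappa)\phi$ and take $v=\zeta u$ in \eqref{E:DN}, with $\zeta$ a real cut-off. This yields
\begin{equation}\label{E:F}
F''=2e[u]+2\kappa^2F
\end{equation}
and $F'(0)=-2\Lambda[\phi]$. So $J:=\kappa F-F'/2$ satisfies $J(0)=N[\phi]$ and
\begin{equation}\label{E:J}
J'=-h[u]-\|(D-\kappa)u\|^2\le0 .
\end{equation}
Now $u=P^0\phi-R^0_+Wu$. The operator $\partial_x-\kappa$ annihilates $e^{\kappa x}$ and maps the kernel above to $e^{\kappa(y-x)}1_{y>x}$. Since $\kappa<\alpha$, Young's inequality gives $e^{\alpha x}(u_1'-\kappa u_1)\in L^2$. Thus $J=\re\langle\kappa u-u',u\rangle$ is integrable. Being nonincreasing, it is nonnegative.

For $\kappa<0$, $\Lambda(\kappa)[\phi]$ is the minimum of $\int_0^\infty(e[u]+\kappa^2\|u\|^2)dx$ under the constraint $u(0)=\phi$. The choice $u=e^{\kappa x}g$ gives $\Lambda(\kappa)[g(0)]\le\int_0^\infty e[g]\,dx+|\kappa|$. Letting $\kappa\uparrow0$ proves iii).
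\end{proof}

Now take an interval of length $\ell>0$. After a translation it is $I=[-\ell/2,\ell/2]$, and we write $u(\pm)$ for $u(\pm\ell/2)$. Put
$$\eta:=\operatorname*{ess\,sup}_{x\notin I}|\varepsilon(x)|\,e^{\alpha\operatorname{dist}(x,I)} .$$
By \eqref{E:hyp}, $\eta\to0$ as $\ell\to\infty$. No bound on $\varepsilon$ inside $I$ will enter our statements. If $\eta\le\eta_0$, Lemma \ref{L:end} applies to both ends (to the left one after a reflection) and provides $R_\pm,P_\pm,\Lambda_\pm,N_\pm$. On $V(I)$ define
$$T(\kappa)(u,v):=\int_I\big(e(u,v)+\kappa^2\langle u,v\rangle\big)dx+\sum_\pm\Lambda_\pm(\kappa)(u(\pm),v(\pm)),$$
viewed also as an operator $V(I)\to V(I)^*$. We have $T(\bar\kappa)=T(\kappa)^*$, and $T(\kappa)$ is real for real $\kappa$.

\section{Meromorphic extension of the resolvent and location of the resonance}\label{S:main}

\begin{proposition}\label{P:ext}
The function $e^{-\alpha|x|}R(\kappa)e^{-\alpha|x|}$ extends meromorphically to $\Sigma$. We call its poles resonances; none of them has $a<0$. If $\eta\le\eta_0$ (decreasing $\eta_0$ if necessary), then $T(\kappa)$ is Fredholm of index zero on $K$, and the resonances in $K$ are the points where $T(\kappa)$ has a kernel. The poles of $T^{-1}$ and of the resolvent have the same order, and at a simple pole the residues have the same rank.
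\end{proposition}

\begin{proof}
On $K$ we have $\re\sigma_q\ge c\gamma_q$ for $q\ge2$. By Lemma \ref{L:end}.i, $\re\Lambda_\pm[\phi]\ge-C\|\phi\|^2$ for small $\eta$. Hence $T(\kappa)$ satisfies a G\aa rding inequality on $V(I)$, which is compactly embedded in $L^2$. So $T(\kappa)$ is Fredholm of index zero. It is coercive for $\kappa<0$, and therefore $T^{-1}$ is meromorphic.

Let $E(\kappa)$ extend $u\in V(I)$ to the whole tube by $P_\pm(\kappa)u(\pm)$. Let $a<0$, and test the resolvent equation first with functions vanishing on $I$, then with the range of $E(\bar\kappa)$. We obtain
$$R(\kappa)=R_-(\kappa)\oplus0\oplus R_+(\kappa)+E(\kappa)T(\kappa)^{-1}E(\bar\kappa)^* .$$
After multiplication by the weights, this formula gives the extension to $K$. As $\ell$ can be taken large, $K$ is arbitrary. Conversely, $1_IR(\kappa)1_I$ is the restriction of $T(\kappa)^{-1}$ to the dense subspace $L^2(\omega\times I)$ of $V(I)^*$. This gives the assertions on the poles. There is no pole with $a<0$ because $H\ge\lambda_1$.
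\end{proof}

\begin{lemma}\label{L:ric}
Let $\eta\le\eta_0$, let $\kappa\in K$ be real and nonnegative, and let $u\neq0$ be a real element of $\ker T(\kappa)$, extended by $E(\kappa)$. Then $u(x)\ne0$ for all $x$. Moreover $\cA\le\kappa$ and $\kappa\ne0$.
\end{lemma}

\begin{proof}
The function $u$ solves the equation on the whole tube, so $F=\|u\|^2$ satisfies \eqref{E:F} and \eqref{E:J} on $\R$. By Lemma \ref{L:end}.ii, the nonincreasing function $\kappa F-F'/2$ is nonnegative on the right end, hence everywhere. In the same way $\kappa F+F'/2\ge0$. Thus $|F'|\le2\kappa F$, and $F$ never vanishes.

Write $u=fg$, with $f=\sqrt F$ and $g$ a unit field. By \eqref{E:rules}, $e[u]=f'^2+f^2e[g]$. So $y=f'/f$ satisfies $|y|\le\kappa$ and, by \eqref{E:F},
$$y'=e[g]+\kappa^2-y^2\ge e[g].$$
Hence $\int_\R e[g]\,dx\le2\kappa$. If $\kappa=0$, then $h[g]=0$, so that $g=\pm\psi_1$, and $Dg=0$ gives $\varepsilon\,\pf\psi_1=0$. This is excluded.
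\end{proof}

We now introduce the region of uniqueness. For $t>0$ let
$$p_t(\kappa):=\frac{2\kappa}{1+e^{\kappa t}}=\kappa-\kappa\tanh\frac{\kappa t}2=\frac{\kappa\,e^{-\kappa t/2}}{\cosh(\kappa t/2)},$$
and, with $\sin b/b=1$ at $b=0$,
$$\cL:=\Big\{a+ib:\ a\ge0,\ |b|<\pi,\ e^a\Big(a\,\frac{\sin b}b-\cos b\Big)<1\Big\}.$$
A direct computation gives
\begin{equation}\label{E:imp}
\im p_1(\kappa)=\frac{2b}{|1+e^\kappa|^2}\Big(1-e^a\Big(a\,\frac{\sin b}b-\cos b\Big)\Big).
\end{equation}
On $\R_+$ we have $p_1'(\kappa)>0$ if and only if $\kappa<c_0$, and $\max p_1=p_1(c_0)=2(c_0-1)$.

\begin{lemma}\label{L:lens}
\begin{enumerate}
\item[i)] $\cL\cap\R=[0,c_0)$, and $\{|\kappa|<c_0,\ a\ge0\}\subset\cL\subset\{a<\pi\}$.
\item[ii)] Let $0<\ell\le L$ and $\kappa\in\cL/L$. If $b>0$, then $\vartheta(x):=\arg\cosh\kappa x$ is nondecreasing on $[0,L/2]$, and
$$\tfrac12(L-\ell)b<\arg p_\ell(\kappa)\le\tfrac\pi2-2\vartheta(\ell/2).$$
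If $b=0$ and $\kappa>0$, then $p_\ell'(\kappa)>\frac12(L-\ell)p_\ell(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first assertion is immediate. Next, $1/p_1=\kappa^{-1}+\frac12\sum_{n\ge0}\kappa^n/(n+1)!$ and $|\im\kappa^n|\le n|b||\kappa|^{n-1}$. Hence $b^{-1}\im(1/p_1)\le(1/p_1)'(|\kappa|)<0$ for $|\kappa|<c_0$ and $b\ne0$, and \eqref{E:imp} gives the first inclusion. If $a\ge\pi$, then $a\sin b/b-\cos b$ is at least $2-1$ for $|b|\le\pi/2$, and at least $|\sin b|+|\cos b|$ for $\pi/2\le|b|<\pi$. This gives the second inclusion.

ii) For $0\le x\le L/2$ we have $bx<\pi/2$ and $\tan\vartheta=\tanh(ax)\tan(bx)$. So $\vartheta$ is nondecreasing and $0\le\vartheta(x)\le bx$. For $t\le L$,
$$\arg p_t=\arg\kappa-bt/2-\vartheta(t/2)\in(-\pi,\pi/2].$$
By \eqref{E:imp}, $\arg p_L>0$, and both inequalities follow. For real $\kappa$, use $p_t'/p_t=1/\kappa-\frac t2-\frac t2\tanh(\kappa t/2)$ and $p_L'>0$.
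\end{proof}

We shall work under one of the following hypotheses. The constant $C_*=C_*(\omega,\alpha)\ge25$ is fixed in the next proposition.
\begin{itemize}
\item[(A)] $\varepsilon=0$ outside $I$. We then set $L:=\ell+\pi/\gamma$ and $\nu:=0$.
\item[(B)] $\nu L\le1$, where $L:=\ell+C_*$ and $\nu:=C_*\eta^2$.
\end{itemize}
In case (A) every $\alpha$ is admissible. Every $\varepsilon$ satisfying \eqref{E:hyp} satisfies (B) for $\ell$ large enough.

\begin{proposition}\label{P:sector}
Assume \textup{(A)}, or \textup{(B)} with $C_*$ large enough. Then $\cL/L$ lies in a set $K$ for which $\eta\le\eta_0$. Moreover there are $d>0$ and $\tau\ge0$, with $\ell+d\le L$ and $\tau d/2\le\nu$, such that
$$\tilde p:=p_\ell+\tau,\qquad \tilde N_\pm:=N_\pm+\tau\langle\cdot,\cdot\rangle$$
have the following properties for $\kappa\in\cL/L$ and $\phi\in X$.
\begin{enumerate}
\item[i)] If $b>0$, then $\tilde N_\pm[\phi]$ lies in the closed sector $|\arg|\le db/2$, and $db/2<\arg\tilde p\le\arg p_\ell$.
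\item[ii)] If $\kappa>0$, then $\partial_\kappa\tilde N_\pm[\phi]\le\frac d2\tilde N_\pm[\phi]$ and $\tilde p\,'>\frac d2\tilde p$.
\item[iii)] If $\kappa>0$, $\phi\ne0$ and $\phi_1=0$, then $N_+[\phi]>2\kappa\|\phi\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Case \textup{(A)}.} Here $|b|<\pi/L<\gamma$ and $N_\pm[\phi]=\sum_{q\ge2}(\kappa+\sigma_q)|\phi_q|^2$. Take $\tau=0$ and $d=\pi/\gamma$. For $b>0$ write $\kappa+\sigma_q=\gamma_qe^s$, with $0<\im s<\pi/2$. Then $\kappa=\gamma_q\sinh s$, so
$$b=\gamma_q\cosh(\re s)\sin(\im s)\ge\tfrac{2\gamma}\pi\im s .$$
For $\kappa>0$ we have $\partial_\kappa\log(\kappa+\sigma_q)=1/\sigma_q\le d/2$ and $\sigma_q>\kappa$. Together with Lemma \ref{L:lens}.ii, this proves i)--iii).

\emph{Case \textup{(B)}.} Note that $\eta\le1/C_*$, and that $|\kappa|<5/C_*$ on $\cL/L$. Apply Lemma \ref{L:end} to the disc of radius $\frac12\min(\alpha,\gamma)$ centered at $0$, and put $|\phi|_\eta^2:=\eta^2|\phi_1|^2+\|\phi^\perp\|_X^2$. For small $\eta$ we get
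\begin{equation}\label{E:N0}
|N_\pm(\kappa)[\phi]|\le C|\phi|_\eta^2,\qquad N_\pm(0)[\phi]\ge\tfrac12\|\phi^\perp\|_X^2-C\eta^2|\phi_1|^2 .
\end{equation}
Choose $\tau=C_1\eta^2$, with $C_1$ so large that $\tilde N_\pm(0)[\phi]\ge\frac12|\phi|^2_\eta$. By the Cauchy estimates there are $r,d>0$, depending only on $\omega$ and $\alpha$, such that
$$\re\tilde N_\pm[\phi]\ge\tfrac14|\phi|_\eta^2,\qquad|\partial_\kappa\tilde N_\pm[\phi]|\le\tfrac d2|\tilde N_\pm[\phi]|\qquad\text{for }|\kappa|\le r .$$
Take $C_*\ge\max(5/r,\,2d,\,C_1d/2)$. Integrating $\partial_\kappa\log\tilde N_\pm[\phi]$ along vertical segments from the real axis, we obtain the statements on $\tilde N_\pm$ in i) and ii). If $\phi_1=0$, then $N_+[\phi]\ge(\gamma/4-\tau)\|\phi\|^2$, which gives iii) for large $C_*$.

It remains to treat $\tilde p$. Let $b>0$. By Lemma \ref{L:lens}, $db<\arg p_\ell\le\pi/2$. We claim that
\begin{equation}\label{E:claim}
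\im p_\ell(\kappa)\ge c_1db/L
\end{equation}
with an absolute constant $c_1>0$. If $|\kappa|\le1/L$, this follows from $p_\ell(\kappa)=p_1(\kappa\ell)/\ell$, since $\im p_1(z)/\im z$ has a positive lower bound on the closed unit half-disc. If $|\kappa|\ge1/L$, it follows from $|p_\ell|\ge2/(L(1+e^\pi))$ and $\sin(\arg p_\ell)\ge2db/\pi$.

For large $C_*$ we have $\tau L\le C_1/C_*<c_1$. Then
$$\im(e^{-idb/2}\tilde p)\ge|p_\ell|\sin(\tfrac12\arg p_\ell)-\tfrac12\tau db\ge\tfrac12(\im p_\ell-\tau db)>0,$$
which completes i). For $\kappa>0$ we have $p_\ell'>dp_\ell$ by Lemma \ref{L:lens}, and $p_\ell'\ge c_1d/L>\tau d$ by letting $b\to0$ in \eqref{E:claim}. Adding these two inequalities completes ii).
\end{proof}

\begin{theorem}\label{T:main}
Let $\varepsilon\ne0$ satisfy \eqref{E:hyp}, and assume \textup{(A)} or \textup{(B)}.
\begin{enumerate}
\item[i)] There is at most one resonance in $\cL/L$, and hence in the disc $|\kappa|<c_0/L$. It is real and positive, and it is a simple pole with a residue of rank one.
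\item[ii)] This resonance satisfies
$$\frac{2\kappa}{1+e^{\kappa L}}-\nu\kappa\le\cA\le\kappa .$$
In particular $\kappa\le3\cA$ and $\kappa=\cA\,\big(1+O(\cA L+\nu)\big)$, with an absolute implied constant.
\item[iii)] It exists if $\cA L<2(c_0-1)-c_0\nu$, and so whenever $\cA L\le1/2$. It does not exist if $\cA L\ge c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{L:ric}, $0$ is not a resonance. Let $\kappa\in\cL/L$, $\kappa\ne0$.

\emph{Step 1: a substitution.} The function $\rho(x)=\cosh\kappa x$ does not vanish on $I$. By \eqref{E:rules},
$$e(\rho v,\bar\rho w)+\kappa^2\langle\rho v,\bar\rho w\rangle=\rho^2e(v,w)+\big(\rho\rho'\langle v,w\rangle\big)' .$$
Since $\Lambda_\pm+\kappa\tanh(\kappa\ell/2)=\tilde N_\pm-\tilde p$, we get
$$T(\kappa)(\rho v,\bar\rho w)=\rho(\ell/2)^2\,\tilde p(\kappa)\,S(\kappa)(v,w),$$
where
\begin{align*}
S(\kappa)[v]&:=\frac{Q(\kappa)[v]}{\tilde p(\kappa)}-\sum_\pm\|v(\pm)\|^2,\\
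Q(\kappa)[v]&:=\int_I\frac{\cosh^2\kappa x}{\cosh^2(\kappa\ell/2)}\,e[v]\,dx+\sum_\pm\tilde N_\pm(\kappa)[v(\pm)] .
\end{align*}
The holomorphic families $T$ and $S$ differ by invertible holomorphic factors, so we may study $S$. We will use twice the following observation.
\begin{itemize}
\item[$(*)$] If $S(\kappa)[v]=0$ and all the terms of $Q(\kappa)[v]$ vanish, then $v=0$.
\end{itemize}
Indeed, $Dv=0$ then makes $\|v\|$ constant, while $v(\pm)=0$.

\emph{Step 2: there is no non-real resonance.} By symmetry we may assume $b>0$. The weight in $Q$ has its argument in $[-2\vartheta(\ell/2),0]$. By Lemma \ref{L:lens}.ii and Proposition \ref{P:sector}.i, the quotient of this weight by $\tilde p$ has its argument in $[-\pi/2,0)$. Likewise $\tilde N_\pm[v(\pm)]/\tilde p$ is zero or has its argument in $(-\pi,0)$. So $\im S(\kappa)[v]=0$ forces all the terms of $Q(\kappa)[v]$ to vanish. By $(*)$, $\ker S(\kappa)=\{0\}$.

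\emph{Step 3: uniqueness and simplicity.} Let $0<\kappa<c_0/L$. All the terms of $Q$ are now nonnegative, and the weight is nonincreasing in $\kappa$. By Proposition \ref{P:sector}.ii,
\begin{equation}\label{E:mono}
\partial_\kappa S(\kappa)[v]\le-\Big(\frac{\tilde p\,'}{\tilde p}-\frac d2\Big)\frac{Q(\kappa)[v]}{\tilde p}\le0 .
\end{equation}
By $(*)$, the derivative is strictly negative if $S(\kappa)[v]=0$ and $v\neq0$.

On the other hand, \eqref{E:rules} gives
\begin{multline*}
T(\kappa)[u]=\int_I\big(h[u]+\|(D+\kappa)u\|^2\big)dx+N_-[u(-)]\\
+\big(N_+[u(+)]-2\kappa\|u(+)\|^2\big).
\end{multline*}
Suppose that $u_1(+)=0$ and $T(\kappa)[u]\le0$. Lemma \ref{L:end}.ii and Proposition \ref{P:sector}.iii imply $u(+)=0$ and $(D+\kappa)u=0$. Then $e^{\kappa x}\|u\|$ is constant, and $u=0$. So $S(\kappa)$ is positive on a hyperplane, and it cannot be nonpositive on a two-dimensional subspace. In particular $\dim\ker S(\kappa)\le1$.

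If $\kappa_1<\kappa_2$ were two resonances, with kernel vectors $v^1$ and $v^2$, then \eqref{E:mono} would give $S(\kappa_2)[v^1]<0$. Since $S(\kappa_2)v^2=0$, the form $S(\kappa_2)$ would be nonpositive on the plane spanned by $v^1$ and $v^2$. This is impossible.

At the resonance, the kernel is spanned by one vector $v$, and $\partial_\kappa S[v]\ne0$. The scalar Schur complement of $S$ relative to $v$ therefore has a simple zero. Hence $S^{-1}$ has a simple pole with a residue of rank one. This proves i).

\emph{Step 4: existence and location.} Let $g$ be a unit field and $0<\kappa_*<c_0/L$. Proposition \ref{P:sector}.ii gives $\tilde N_\pm(\kappa_*)\le e^{d\kappa_*/2}\tilde N_\pm(0)$. With Lemma \ref{L:end}.iii we deduce
$$Q(\kappa_*)[g]\le e^{d\kappa_*/2}\Big(\int_\R e[g]\,dx+2\tau\Big).$$
For $s\ge0$ we have $e^s(1+e^{\kappa_*\ell})\le1+e^{2s+\kappa_*\ell}$. Hence $e^{-d\kappa_*/2}p_\ell\ge p_{\ell+d}\ge p_L$ at $\kappa_*$, and
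$$\tfrac12e^{-d\kappa_*/2}\,\tilde p\,S(\kappa_*)[g]\le\tfrac12\int_\R e[g]\,dx+\nu\kappa_*-p_L(\kappa_*) .$$
So $T(\kappa_*)$ takes a negative value as soon as
\begin{equation}\label{E:crit}
\cA<p_L(\kappa_*)-\nu\kappa_* .
\end{equation}
But $T(0)$ is nonnegative and invertible. By continuity of the bottom of the spectrum, \eqref{E:crit} implies that there is a resonance in $(0,\kappa_*)$.

Letting $\kappa_*\uparrow c_0/L$ gives the existence statement in iii); recall that $\nu\le1/25$. If $\kappa$ is the resonance, then \eqref{E:crit} fails for all $\kappa_*<\kappa$, which gives the first inequality in ii). The second one is Lemma \ref{L:ric}, and it implies the last statement of iii). The remaining assertions of ii) follow from $p_L(\kappa)\ge2\kappa/(1+e^{c_0})>0.43\,\kappa$ and $\kappa-p_L(\kappa)\le\kappa^2L/2$.
\end{proof}

\begin{remark}\label{R:log}
Since $\cL$ contains the segment $i(-\pi,\pi)$, the spectrum of $H$ is purely absolutely continuous in $[\lambda_1,\lambda_1+\pi^2/L^2)$, whatever the amplitude. If we only know that $|\varepsilon(x)|\le Me^{-\alpha|x|}$, with $M$ large, then (B) holds with $L=\frac2\alpha\log M+O(\log\log M)$.
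\end{remark}

\section{Weak twistings}\label{S:weak}

When $\cA$ is small, uniqueness holds far beyond $\cL/L$. There is still no restriction on the size of $\varepsilon$ in $I$.

\begin{theorem}\label{T:weak}
Given $K$ and $\ell$, there is $\beta_0=\beta_0(K,\ell,\omega,\alpha)>0$ such that, if $\beta:=\cA+\eta^2\le\beta_0$, then $K$ contains exactly one resonance. It is the one of Theorem \ref{T:main}, and $\kappa=\cA(1+O(\beta))$.
\end{theorem}

\begin{proof}
For small $\beta$, (B) holds, and Theorem \ref{T:main} gives the result in the disc $|\kappa|<c_0/L$. It also gives $\cA>0$. We must show that $T(\kappa)$ is invertible on $K':=K\cap\{|\kappa|\ge c_0/L\}$. The constants below depend only on $K,\ell,\omega,\alpha$. We equip $V(I)$ with the norm
$$\tn u^2:=\int_I\big(e[u]+\|u\|^2\big)dx+\sum_\pm\|u(\pm)\|_X^2 .$$
By \eqref{E:rules}, $\sup_I\|u\|\le C\tn u$.

Choose a unit field $g$ with $\int_\R e[g]\,dx\le3\beta$. By Lemma \ref{L:end}.iii and \eqref{E:N0}, $\|g(\pm)^\perp\|_X^2\le C\beta$. Decompose $u=fg+w$ with $f=\langle u,g\rangle$, so that $\langle w,g\rangle=0$ on $I$. Since $f'=\langle Du,g\rangle+\langle u,Dg\rangle$, the norm $\tn u$ is uniformly equivalent to $\|f\|_{H^1(I)}+\tn w$. We have $w_1=\langle w,\psi_1-g_1g\rangle$, whence $|w_1|\le\|w\|\|g^\perp\|$. Therefore
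$$\int_I|w_1|^2dx+\sum_\pm|w_1(\pm)|^2\le C\beta\tn w^2 .$$
Moreover $e[fg]=|f'|^2+|f|^2e[g]$ and, by \eqref{E:rules},
$$e(fg,w)=f\,e(g,w)-f'\langle Dg,w\rangle .$$
With Lemma \ref{L:end}.i, these relations show that $T(\kappa)$ differs by a form of norm $O(\sqrt\beta)$ from the direct sum of
\begin{align*}
T_1[f]&=\int_I\big(|f'|^2+\kappa^2|f|^2\big)dx-\kappa\sum_\pm|f(\pm)|^2,\\
T_2[w]&=\int_I\big(e[w]-\gamma^2\|w^\perp\|^2\big)dx+\sigma_2^2\int_I\|w\|^2dx+\sum_\pm\sum_{q\ge2}\sigma_q|w_q(\pm)|^2 .
\end{align*}

The form $T_1$ corresponds to the problem $f''=\kappa^2f$, $f'(\pm)=\pm\kappa f(\pm)$, which has no non-zero solution for $\kappa\ne0$. So $T_1$ is uniformly invertible on $K'$. In $T_2$, the first integrand is at least $\|Dw\|^2$. Also $\re\sigma_2\ge c>0$, and $\arg\sigma_q$ lies between $0$ and $\arg\sigma_2$. Hence $\re(\bar\sigma_2T_2[w])\ge c\tn w^2$, and $T_2$ is uniformly invertible as well. A Neumann series concludes the proof.
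\end{proof}

To compare with \cite{BMP}, we introduce the constant found there,
$$\mu(\varepsilon):=\frac12\sum_{q\ge2}\gamma_q^2\,\langle\pf\psi_1,\psi_q\rangle^2\int_\R\varepsilon\,(-\partial_x^2+\gamma_q^2)^{-1}\varepsilon\,dx>0 .$$

\begin{lemma}\label{L:mu}
As $m:=\|\varepsilon\|_{L^2}+\|\varepsilon\|_{L^\infty}\to0$, we have $\cA(\varepsilon)=\mu(\varepsilon)+O(m^3)$.
\end{lemma}

\begin{proof}
Consider $q[w]=\int_\R(h[w]+\|w'-\varepsilon\pf\psi_1\|^2)dx$ for real $w\in V(\R)$ with $w_1=0$. By Fourier transformation, its minimum is $2\mu(\varepsilon)$, and the minimizer has norm $O(m)$.

For any such $w$ of norm $O(m)$, put $g=g_1\psi_1+w$ with $g_1=(1-\|w\|^2)^{1/2}$. Then
$$Dg-(w'-\varepsilon\pf\psi_1)=g_1'\psi_1+\varepsilon(1-g_1)\pf\psi_1-\varepsilon\pf w$$
is $O(m^2)$ in $L^2(\Omega)$. Hence $\int e[g]\,dx=q[w]+O(m^3)$.

Conversely, by \eqref{E:A} we need only consider unit fields with $\int e[g]\,dx=O(m^2)$. For these, $w=g^\perp$ satisfies $\int h[w]\,dx=O(m^2)$ and $w'=(Dg)^\perp+\varepsilon(\pf g)^\perp$. So $w$ has norm $O(m)$ in $V(\R)$. Then $g_1$ never vanishes, and $\pm g$ is of the preceding form.
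\end{proof}

\begin{remark}\label{R:BMP}
Apply Theorem \ref{T:weak} to $\delta\varepsilon$, with $I$ fixed. For small $\delta$ there is exactly one resonance in $K$, it is simple and real, and
\begin{equation}\label{E:small}
\kappa(\delta)=\cA(\delta\varepsilon)+O(\delta^4)=\mu(\varepsilon)\delta^2+O(\delta^3).
\end{equation}
This is the main theorem of \cite{BMP}, now without regularity assumptions on $\omega$ or $\varepsilon$, and on arbitrary compact subsets of $\Sigma$ instead of the disc of radius $\min(\gamma,\alpha/2)$.

Theorem \ref{T:weak} also covers twistings carried by $I$ whose \emph{angle} $\theta$ is uniformly small, however large $\theta'$ may be. Indeed, take a real normalized $\phi\in C_c^\infty(\omega)$ close to $\psi_1$ in $H^1$. On $I$, let $g(x)$ be $\phi$ composed with the rotation of angle $\theta(x)$. Then $Dg=0$ and $h[g]=h[\phi]$. Interpolating to $\psi_1$ outside $I$ shows that $\cA$ is small.
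\end{remark}

\section{Optimality}\label{S:opt}

The equation $p_1(z)=s$ describes the even resonances of two point barriers of strength $s$ at distance one. We now reproduce these barriers by two small twistings.

\begin{theorem}\label{T:opt}
Fix $\omega$ and $s>0$. For large $\ell$ there are smooth twistings $\varepsilon_\ell$, supported in $|x|\le\ell/2+1$ and tending uniformly to $0$, such that $\ell\cA(\varepsilon_\ell)\to s$ and the following holds.
\begin{enumerate}
\item[i)] Every solution of $p_1(z)=s$ with $\re z>0$ is the limit of $\ell\kappa_\ell$, where $\kappa_\ell$ is a resonance for $\varepsilon_\ell$.
\item[ii)] If $s>2(c_0-1)$ and $\ell$ is large, there is no resonance in $\cL/L$, where $L=\ell+2+\pi/\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a real non-zero $\chi\in C_c^\infty(0,1)$ and set
$$\varepsilon_\ell(x)=\delta\operatorname{sign}(x)\,\chi(|x|-\ell/2),\qquad 2\mu(\chi)\delta^2=s/\ell .$$
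The interaction of the two bumps in $\mu(\varepsilon_\ell)$ is $O(\delta^2e^{-\gamma\ell})$. So Lemma \ref{L:mu} gives $\ell\cA(\varepsilon_\ell)\to s$.

Take $I=[-\ell/2,\ell/2]$. Then $\varepsilon_\ell=0$ on $I$ and $\eta=O(\delta)$. Since $\varepsilon_\ell$ is odd, $\Lambda_-=\Lambda_+=:\Lambda$, and $T$ commutes with the reflection $x\mapsto-x$. Let $\kappa$ be in a small fixed disc around $0$, with $a>0$. The even elements of $\ker T(\kappa)$ are given by $u_q=\phi_q\cosh(\sigma_qx)/\cosh(\sigma_q\ell/2)$, where $\phi\in X$ is in the kernel of
$$\Lambda(\kappa)+\operatorname{diag}\big(\sigma_q\tanh(\sigma_q\ell/2)\big)_{q\ge1}.$$
By Lemma \ref{L:end}.i, the block $q\ge2$ is uniformly invertible. Eliminating it, we find the scalar equation
\begin{equation}\label{E:even}
p_\ell(\kappa)=G_\ell(\kappa),
\end{equation}
where $G_\ell$ is holomorphic and $O(\delta^2)$ in the whole disc. Moreover $G_\ell=G+O(\delta^2e^{-c\ell})$, where $G$ is obtained by replacing $\tanh(\sigma_q\ell/2)$ by $1$ for $q\ge2$.

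Now consider the single twisting $\delta\chi$, with the interval $[-1,0]$. The kernel elements have the form $u_q=\phi_qe^{\sigma_qx}$, and the same elimination leads to the equation $2\kappa=G(\kappa)$. By \eqref{E:small} and the Cauchy estimate $G'=O(\delta^2)$, we obtain $G(0)=2\mu(\chi)\delta^2+O(\delta^3)$. Consequently $\ell G_\ell(z/\ell)\to s$, locally uniformly in $z\in\C$. Since $\ell p_\ell(z/\ell)=p_1(z)$, Hurwitz's theorem proves i).

A resonance in $\cL/L$ is real by Theorem \ref{T:main}. Then $\ker T(\kappa)$ contains a non-zero real element which is even or odd. It cannot be odd, because $u(0)\ne0$ by Lemma \ref{L:ric}. So \eqref{E:even} holds. For $s>2(c_0-1)$ and large $\ell$, this contradicts $\ell p_\ell\le2(c_0-1)$.
\end{proof}

\begin{remark}
It follows that Theorem \ref{T:main} is optimal as $\ell\to\infty$, for every cross section, in each of the following respects.

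\emph{The region.} Let $z$ be a non-real boundary point of $\cL$ with $\re z>0$. By \eqref{E:imp} and Lemma \ref{L:lens}.ii, $p_1(z)$ is real and positive. So $z$ and $\bar z$ are limits of rescaled non-real resonances. Such points accumulate at $c_0$. Hence $\cL$ cannot be enlarged across any point of its curved boundary, and the radius $c_0$ cannot be increased. The same examples show that the term $\frac2\alpha\log M$ in Remark \ref{R:log} cannot be reduced.

\emph{The bounds.} For $s<2(c_0-1)$, Theorem \ref{T:opt}.i gives asymptotic equality in the first inequality of \eqref{E:intro}. A single bump $\delta\chi$, placed in an interval of length $\ell$ with $\ell\mu(\chi)\delta^2=s<c_0$, has a resonance $\kappa\sim\cA$ in $\cL/L$, by \eqref{E:small}. This gives asymptotic equality in the second one.

\emph{The thresholds.} The last example and Theorem \ref{T:opt}.ii show that, when $\cA L$ tends to any given value in $(2(c_0-1),c_0)$, the resonance may be present or absent. So neither constant in Theorem \ref{T:main}.iii can be improved.
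\end{remark}

\end{document}
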